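\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Majority coloring of tournaments]{Majority coloring of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex of a colored digraph satisfies the \emph{majority condition} if it shares its color with at most half of its out-neighbors. Kreutzer, Oum, Seymour, van der Zypen, and Wood conjectured that every digraph has a $3$-coloring in which all vertices satisfy this condition, and they singled out the case of tournaments. We prove that this case holds up to rounding: every tournament has a $3$-coloring in which each vertex $v$ shares its color with at most $\lceil d^+(v)/2\rceil$ out-neighbors. In particular, the conjecture is true for all tournaments with even out-degrees. We also prove that every tournament has a $3$-coloring in which at most one vertex violates the majority condition, where the best previous bound was four. Both results follow from one theorem on random colorings of semicomplete digraphs.
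\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a finite digraph without loops or parallel arcs, and let $d^+(v)$ be the out-degree of a vertex $v$. Given a vertex coloring of $D$, we call $v$ \emph{bad} if more than $\frac12d^+(v)$ of its out-neighbors have the color of $v$. A coloring with no bad vertex is a \emph{majority coloring}. Kreutzer, Oum, Seymour, van der Zypen, and Wood \cite{Kreutzer} showed that four colors always suffice for such a coloring, and conjectured that three do. Anholcer, Bosek, and Grytczuk \cite{Anholcer} extended the bound of four to lists, and proved that with lists of size three the fraction $\frac23$ can be achieved in place of $\frac12$. The fraction $\frac2k$ for lists of size $k$ was then obtained by Gir\~ao, Kittipassorn, and Popielarz \cite{Girao} and by Knox and \v{S}\'amal \cite{Knox}. Anastos, Lamaison, Steiner, and Szab\'o \cite{Anastos} confirmed the conjecture for several classes of sparse digraphs, including those with maximum out-degree at most four.

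At the dense end stands the question, raised in \cite{Kreutzer}, of whether every tournament has a majority $3$-coloring. It was proved in \cite{Girao} that every tournament has a $3$-coloring with at most seven bad vertices, and that there need be no bad vertex if the minimum out-degree is at least $55$. Gacit\'ua Fuentes, Jara C\'adiz, Opazo Salazar, Sanhueza-Matamala, and Thraves Caro lowered these numbers to four and $35$ (see the account in \cite[Section~1]{BenAmeur}). We show that one bad vertex is enough. We also show, with no assumption on the degrees, that the answer is positive once $\frac12d^+(v)$ is rounded up. This settles the question for tournaments in which all out-degrees are even. Both results hold for all \emph{semicomplete} digraphs, that is, digraphs in which every two vertices are joined by at least one arc. They stop short of a full answer, and the conjecture remains open even for tournaments.

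Like the proof in \cite{Girao}, ours estimates the expected number of bad vertices in a random coloring. However, we do not color the vertices independently. We split them into triples and give each triple three distinct colors. Similar exclusive choices within pairs of vertices were used by Alon, Bang-Jensen, and Bessy \cite{Alon} for out-colorings, and by Ben-Ameur and Maddaloni \cite{BenAmeur} for fractional majority colorings. The main new point is the choice of the triples, which ensures that very few vertices have their out-neighbors thinly spread among them.

\section{The results}

The \emph{excess} $\ex(v)$ of a vertex $v$ in a coloring is the number of out-neighbors having the color of $v$, minus the number of the remaining out-neighbors. Thus $v$ is bad precisely when $\ex(v)\geq1$.

An ordering $v_1,\dots,v_n$ of the vertices splits them into \emph{blocks} $\{v_1,v_2,v_3\},\{v_4,v_5,v_6\},\dots$, the last of which may have fewer than three vertices. In the \emph{random block coloring}, each block is colored by a uniformly random injection into $\{1,2,3\}$, independently of the other blocks. We shall prove the following.

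\begin{theorem}\label{main}
Every semicomplete digraph has a vertex ordering with the following property. For every integer $t\geq1$, the expected number of vertices $v$ with $\ex(v)\geq t$ in the random block coloring is at most
\begin{equation}\label{star}\tag{$\ast$}
\frac{7.93}{3\cdot2^{t}}+\frac{4.06}{6^{t}}.
\end{equation}
\end{theorem}

Given an ordering, let $o(v)$ be the number of out-neighbors of $v$ in its own block. For $j=1,2,3$, let $n_j(v)$ be the number of other blocks containing exactly $j$ out-neighbors of $v$. The \emph{weight} of $v$ is
\[
w(v)=o(v)+n_2(v)+2n_3(v).
\]
In other words, we count the out-neighbors of $v$, but discard one from every other block that contains any. Our first lemma produces an ordering in which few vertices have small weight. The other two show that a vertex of large weight is unlikely to be bad, whatever its out-degree.

For an integer $N\geq0$ put
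\begin{equation}\label{defS}
s(N)=\binom N2-N\left(\left\lceil \frac N3\right\rceil-1\right).
\end{equation}
Since $\lceil N/3\rceil-1\leq(N-1)/3$, we have $s(N)\geq N(N-1)/6$.

\begin{lemma}\label{order}
Every semicomplete digraph on $n$ vertices has an ordering $v_1,\dots,v_n$ for which there are integers $0\leq y_1\leq\dots\leq y_n$ such that:
\begin{enumerate}
\item[(i)] $w(v_i)\geq y_i$ for every $i$;
\item[(ii)] if $x\geq0$ is an integer and $N=N(x)$ is the number of indices $i$ with $y_i\leq x$, then $y_1+\dots+y_N\geq s(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the ordering from its end. Let $V_n$ be the whole vertex set, and suppose that sets $V_n\supset\dots\supset V_l$ with $|V_p|=p$ have been chosen. Write $d_p(v)$ for the number of out-neighbors of $v$ in $V_p$, and for $v\in V_l$ put
\[
c_l(v)=\max_{l\leq p\leq n}\left(d_p(v)-\left\lceil\frac p3\right\rceil+1\right).
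\]
Let $v_l$ be a vertex of $V_l$ that maximizes $c_l$. Put $z_l=c_l(v_l)$ and $V_{l-1}=V_l\setminus\{v_l\}$. At the end we have $V_p=\{v_1,\dots,v_p\}$ for every $p$, and we define
\[
y_i=\min_{i\leq l\leq n}z_l .
\]
This sequence is non-decreasing. It is non-negative, because some vertex of $V_l$ has at least $(l-1)/2\geq\lceil l/3\rceil-1$ out-neighbors in $V_l$, which gives $z_l\geq0$.

Let $p\geq i$. The set $V_p$ meets $\lceil p/3\rceil-1$ blocks other than the block of $v_i$. Hence $w(v_i)\geq d_p(v_i)-\lceil p/3\rceil+1$. Taking the maximum over $p$ gives $w(v_i)\geq z_i\geq y_i$, which is (i).

For (ii) we may assume that $N\geq1$. Either $N=n$ or $y_N<y_{N+1}$, and in both cases $y_N=z_N$. Fix $i\leq N$. If $i\leq l\leq N$, then $c_N(v_i)\leq c_l(v_i)\leq z_l$. If $l>N$, then $c_N(v_i)\leq z_N=y_N\leq z_l$. Therefore
\[
y_i\geq c_N(v_i)\geq d_N(v_i)-\left\lceil\frac N3\right\rceil+1.
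\]
The set $V_N$ spans at least $\binom N2$ arcs, so summing over $i\leq N$ gives (ii).
\end{proof}

Let $S_m$ be the sum of $m$ independent steps, each equal to $+1$ with probability $\frac13$ and to $-1$ with probability $\frac23$. We need a tail bound that does not depend on $m$.

\begin{lemma}\label{walk}
For all integers $m\geq0$ and $a\geq1$ we have $\PP(S_m\geq a)\leq\frac13\,2^{-a}+6^{-a}$.
\end{lemma}

\begin{proof}
Put $g(a)=\sup_m\PP(S_m\geq a)$. If $m$ and $a$ have different parities, then $S_m\geq a$ implies $S_m\geq a+1$, and so $S_{m+1}\geq a$. Thus it is enough to consider $m=a,a+2,a+4,\dots$. For such $m$,
\[
\PP(S_{m+2}\geq a)-\PP(S_m\geq a)=\tfrac19\PP(S_m=a-2)-\tfrac49\PP(S_m=a),
\]
and
\[
\frac{\PP(S_m=a)}{\PP(S_m=a-2)}=\frac{m-a+2}{2(m+a)}.
\]
So the difference is non-negative exactly when $m\leq3a-4$, and the supremum is attained at $m=3a-2$. This gives
\[
g(1)=\frac13,\qquad g(2)=\frac19,\qquad g(3)=\frac{11}{243},\qquad g(4)=\frac{43}{2187}.
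\]
The asserted inequality is an equality for $a=1,2$, and for $a=3$ it reads $\frac{11}{243}\leq\frac{5}{108}$, which is true.

The walk ever visits $+1$ with probability $\frac12$. Conditioning on the time of the first visit, we get $g(a+1)\leq\frac12g(a)$. Since $g(4)<\frac1{48}$, it follows that $g(a)<\frac13\,2^{-a}$ for all $a\geq4$.
\end{proof}

For $\lambda\in\{\frac12,\frac16\}$ define
\[
\rho=\frac{2+\lambda^2}{3},\qquad \mu=\frac\lambda\rho,\qquad W(\lambda)=\sum_v\mu^{o(v)}\rho^{w(v)}.
\]
The pair $(\rho,\mu)$ equals $(\frac34,\frac23)$ for $\lambda=\frac12$, and $(\frac{73}{108},\frac{18}{73})$ for $\lambda=\frac16$. In both cases $\lambda\leq\rho^2$.

\begin{lemma}\label{expect}
For every ordering and every integer $t\geq1$, the expected number of vertices with $\ex(v)\geq t$ in the random block coloring is at most
\[
\tfrac13\,2^{-t}\,W(\tfrac12)+6^{-t}\,W(\tfrac16).
\]
\end{lemma}

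\begin{proof}
Fix a vertex $v$, write $o,n_1,n_2,n_3,w$ for its parameters, and condition on the coloring of its block. This block contributes $-o$ to $\ex(v)$. Consider another block, containing $j$ out-neighbors of $v$. With probability $j/3$ exactly one of them has the color of $v$, and otherwise none does. So the contribution of this block to $\ex(v)$ is as follows:
\begin{itemize}
\item for $j=1$, it is $+1$ with probability $\frac13$, and $-1$ otherwise;
\item for $j=2$, it is $-2$ with probability $\frac13$, and $0$ otherwise;
\item for $j=3$, it is always $-1$.
\end{itemize}
The blocks are independent, so $\ex(v)$ has the distribution of $S_{n_1}-2Z-n_3-o$, where $Z$ is binomial with parameters $n_2$ and $\frac13$, and is independent of $S_{n_1}$. We condition on $Z$ and apply Lemma~\ref{walk} with $a=t+o+n_3+2Z$. For both values of $\lambda$,
\[
\mathbb{E}\,\lambda^{t+o+n_3+2Z}=\lambda^{t+o+n_3}\rho^{n_2}\leq\lambda^{t+o}\rho^{n_2+2n_3}=\lambda^t\mu^o\rho^w.
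\]
Summing over $v$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the ordering and the numbers $y_i$ and $N(x)$ from Lemma~\ref{order}. By Lemma~\ref{expect}, it suffices to show that $W(\frac12)\leq7.93$ and $W(\frac16)\leq4.06$. Fix $\lambda\in\{\frac12,\frac16\}$. By (i),
\begin{equation}\label{layers}
W(\lambda)\leq\sum_{i=1}^n\mu^{o(v_i)}\rho^{y_i}=(1-\rho)\sum_{x\geq0}\rho^xM(x),\qquad\text{where } M(x)=\sum_{i\leq N(x)}\mu^{o(v_i)}.
\end{equation}

First we bound $M(x)$. Put $\sigma=1+\mu+\mu^2$, and note that $3\mu\leq\sigma\leq3$. A block of size three contains a spanning tournament, whose out-degrees are $0,1,2$ or $1,1,1$. So the sum of $\mu^{o(v)}$ over the block is at most $\sigma$. Any two vertices of one block are adjacent, so together they contribute at most $1+\mu\leq1+\sigma/3$. A single vertex contributes at most $1$. The vertices $v_1,\dots,v_{N(x)}$ form a number of full blocks, followed by at most two vertices of one further block. Hence
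\begin{equation}\label{M}
M(x)\leq1-\frac\sigma3+\frac\sigma3N(x).
\end{equation}

Next we bound the partial sums $C(x)=N(0)+\dots+N(x)$. Writing $N=N(x)$ and using (ii), we get
\[
C(x)=\sum_{i\leq N}(x+1-y_i)\leq(x+1)N-\frac{N(N-1)}6=\frac{N(6x+7-N)}6.
\]
Over the integers, the last expression is largest at $N=3x+3$ and $N=3x+4$. Thus
\begin{equation}\label{C}
C(x)\leq\frac{(x+1)(3x+4)}2=\sum_{j=0}^x(3j+2).
\end{equation}
It follows that
\[
(1-\rho)\sum_{x\geq0}\rho^xN(x)=(1-\rho)^2\sum_{x\geq0}\rho^xC(x)\leq(1-\rho)\sum_{j\geq0}\rho^j(3j+2)=2+\frac{3\rho}{1-\rho}.
\]
Together with (\ref{layers}) and (\ref{M}), this shows that $W(\lambda)$ is at most
\[
A=1+\frac\sigma3+\frac{\sigma\rho}{1-\rho}.
\]

We need slightly more, and we gain it from the first terms of the sums. For $x=0$, condition (ii) says that $s(N(0))\leq0$, so $N(0)\leq1$.

Suppose that $N(0)=0$. Then $C(0)$ is smaller by $2$ than the bound in (\ref{C}), and $M(0)$ is smaller by $1-\sigma/3$ than the bound in (\ref{M}). So $W(\lambda)\leq A-G_0$, where
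\[
G_0=\frac{2\sigma}3(1-\rho)^2+(1-\rho)\left(1-\frac\sigma3\right).
\]

Suppose that $N(0)=1$, and put $N=N(1)$. Then (ii) gives $N-1\geq s(N)\geq N(N-1)/6$, so $N\leq6$. As $s(5)=5$ and $s(6)=9$, in fact $N\leq4$. Thus $C(0)=1$ and $C(1)\leq5$, while (\ref{C}) allows $2$ and $7$. So $W(\lambda)\leq A-G_1$, where
\[
G_1=\frac\sigma3(1-\rho)^2(1+2\rho).
\]

It remains to substitute the values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\lambda&\rho&\sigma&A&G_0&G_1\\ \hline
1/2&3/4&19/9&<8.038&>0.16&>0.109\\
1/6&73/108&6967/5329&<4.163&>0.27&>0.107
\end{array}
\]
In both cases we obtain $W(\frac12)<7.93$ and $W(\frac16)<4.06$, as required.
\end{proof}

The two results announced in the introduction are the cases $t=2$ and $t=1$ of the theorem.

\begin{corollary}\label{rounding}
Every semicomplete digraph has a $3$-coloring in which each vertex $v$ shares its color with at most $\lceil d^+(v)/2\rceil$ out-neighbors. In particular, every tournament whose out-degrees are all even has a majority $3$-coloring.
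\end{corollary}

\begin{proof}
For $t=2$ the value of (\ref{star}) is less than $0.78$. So there is a coloring with $\ex(v)\leq1$ for every $v$. If $v$ has $h$ out-neighbors of its own color, then $2h-d^+(v)\leq1$, that is, $h\leq\lceil d^+(v)/2\rceil$.
\end{proof}

\begin{corollary}\label{one}
Every semicomplete digraph has a $3$-coloring with at most one bad vertex. Consequently, it has a majority $4$-coloring in which the fourth color is used at most once.
\end{corollary}

\begin{proof}
For $t=1$ the value of (\ref{star}) is $11.99/6<2$, so some coloring has at most one bad vertex. Giving this vertex a new color makes it good and increases the excess of no other vertex.
\end{proof}

\section{Discussion}

The $3$-colorings in both corollaries are equitable, since in a block coloring the sizes of the color classes differ by at most one. They can also be found in deterministic polynomial time. The ordering in Lemma~\ref{order} is explicit. Once some blocks and the color of $v$ are fixed, the excess of $v$ is a sum of independent bounded integer variables whose distribution is easy to compute, so the method of conditional expectations applies.

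To answer the question on tournaments completely by this approach, one would have to bring the expected number of bad vertices from just below two to below one. Our estimate is dominated by vertices near the beginning of the ordering whose few out-neighbors lie in distinct later blocks. We do not know how to handle these vertices without harming the others. The argument also needs a common set of three colors, so it says nothing about the conjecture of \cite{Anholcer} that every digraph is majority $3$-choosable.

For arbitrary digraphs the two corollaries point in different directions. The statement of Corollary~\ref{one} for all digraphs would be the full conjecture of \cite{Kreutzer}, as one sees by taking two disjoint copies of a digraph. The statement of Corollary~\ref{rounding} for all digraphs is equivalent to that conjecture restricted to even out-degrees: add a new sink, with an arc to it from each vertex of odd out-degree. In this rounded form the odd directed cycles are no longer tight examples, which may make it a more accessible first step.

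\begin{conjecture}
Every digraph has a $3$-coloring in which each vertex $v$ shares its color with at most $\lceil d^+(v)/2\rceil$ out-neighbors.
\end{conjecture}

\end{document}
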